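\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\renewcommand{\P}{{\cal P}}
\newcommand{\M}{{\cal M}}
\newcommand{\A}{{\cal A}}
\newcommand{\B}{{\cal B}}
\newcommand{\C}{{\cal C}}
\newcommand{\D}{{\cal D}}
\newcommand{\E}{{\cal E}}
\newcommand{\F}{{\cal F}}
\newcommand{\I}{{\cal I}}
\newcommand{\K}{{\cal K}}
\newcommand{\R}{{\cal R}}
\newcommand{\LL}{{\cal L}}
\newcommand{\OO}{{\cal O}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Ber}{\operatorname{Ber}}
\renewcommand{\d}{{\rm d}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\eq}[1]{eq.~(\ref{#1})}
\newcommand{\stmt}[2]{\medskip\noindent{\bf #1.} {\em #2}\medskip}

\title{Superstring BRST Cohomology\\ as a\\ Twisted de Rham Cohomology}
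\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Superstring forms define a map from BRST cohomology to the de Rham
  cohomology of the space of super Riemann surfaces with local
  coordinates. We show that this map is the lowest component of an
  isomorphism. The forms extend to forms with values in symmetric powers
  of the cohomology of the punctured surface. On these the BRST operator
  acts as \(\d+m\), where the three-form \(m\) represents the square of
  the Euler class. For the universal BRST complex, through which every
  background factors, the extended map is an isomorphism on cohomology.
  This holds in every genus, with Neveu-Schwarz and Ramond punctures. It
  follows that the original map is unique up to normalization, and that
  in every background its image is annihilated by the classes
  \(\kappa_j\), \(j\ge2\).
\end{abstract}

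\section{Introduction and summary}

In this paper we extend the map from superstring BRST cohomology to de
Rham cohomology to an isomorphism. The map is due to Belopolsky
\cite{bel96}. Using the operator formalism \cite{ag}, he attached to a
state \(\Psi\) a form \(\omega_\Psi\) on the space \(\P\) of super
Riemann surfaces with local coordinates at the punctures, and showed that
\begin{equation}
  \label{old}
  \d\,\omega_\Psi=\omega_{Q\Psi}.
\end{equation}
This identity was developed in \cite{bel97}, underlies the modern proof
of gauge invariance \cite{wit12}, and has been matched with the picture
changing formalism \cite{sw,wy}; see \cite{ksst} for recent work on
integral forms and vertex operators. These results provide a map of
complexes. We know of none that determines which de Rham classes the map
produces, or what it forgets.

We answer both questions for the universal form of the map. The
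correlators of any matter theory are sections of one line bundle \(\LL\)
on \(\P\), and these sections themselves form a representation of central
charge \(15\). The map for any background therefore factors through the
BRST complex \(\B\) of \(\LL\). Let \(\HH\) be the local system formed by
the first cohomology of the punctured surface, and put
\[
  W=\HH\oplus\CC\tau,\qquad \deg\HH=-2,\quad\deg\tau=-3,
\]
with \(\HH\) even and \(\tau\) odd. The square of the Euler class of the
surface is represented by a closed \(\HH\)-valued three-form \(m\). We
construct a \(\Sym W\)-valued form \(\hat\omega_\Psi\), whose scalar
component is \(\omega_\Psi\), such that
\begin{equation}
  \label{main}
  (\d+m)\,\hat\omega_\Psi=\hat\omega_{Q\Psi},
\end{equation}
and we prove that it induces an isomorphism
\begin{equation}
  \label{iso}
  H^\bullet(\P,\B;\,Q)\;\cong\;H^\bullet(\P,\Sym W;\,\d+m).
\end{equation}

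Three applications follow. The first is a constraint valid in every
background: if \(Q\Psi=0\), then \(m\,[\omega_\Psi]=0\) and
\(\kappa_j[\omega_\Psi]=0\) for all \(j\ge2\). The second is a uniqueness
theorem for Belopolsky's map, in any picture. The third is that the new
components of \(\hat\omega\) detect states which \(\omega\) misses. We
work on the uncompactified moduli space and make no claim about boundary
terms. For an individual background we obtain a map into (\ref{iso}),
which need not be bijective.

The main tool is the homology of the Lie superalgebra of superconformal
vector fields on a punctured surface. For ordinary vector fields it was
computed by Kawazumi \cite{kaw93} in the analytic setting and by Hennion
and Kapranov \cite{hk} in the algebraic one; two-cocycles in the super
case were studied in \cite{kn}. We prove the super version in all degrees
by a direct argument. The closest precedent for our use of it is
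Kawazumi's study of the Virasoro action on the bosonic moduli space and
its relation to the classes \(\kappa_j\) \cite{kaw94}. The class of \(m\)
is one of his twisted Morita-Mumford classes \cite{kaw98}. It appears
here through the vanishing argument of Bott \cite{bott}.

Section~\ref{sec:geo} contains the geometry: integral forms, a secondary
characteristic class, and the homology of superconformal vector fields.
Section~\ref{sec:str} constructs \(\hat\omega\), proves
eqs.~(\ref{main}) and (\ref{iso}), and derives the applications.

\section{Integral forms and superconformal vector fields}
\label{sec:geo}

We use the rule of signs throughout; the parity of a form or cochain
includes its degree. By \(E[k]\) we mean \(E\) with degrees lowered by
\(k\) and parity changed \(k\) times. A quasi-isomorphism is a map of
complexes that induces an isomorphism of cohomology groups or sheaves.

\subsection{Integral forms}
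\label{ss:int}

On a complex supermanifold \(\M\) of dimension \(d_e|d_o\) the integral
forms are
\[
  \I^{\,d_e-a}=\Ber\otimes\Sym^a\Pi T\M,\qquad a\ge0 .
\]
They are the pseudoforms made of derivatives of
\(\delta(\d\xi^1)\cdots\delta(\d\xi^{d_o})\), where \(\xi^\alpha\) are
the odd coordinates. The Poincar\'e lemma \cite{noja} says that
\[
  \Upsilon=\xi^1\cdots\xi^{d_o}\,
  \delta(\d\xi^1)\cdots\delta(\d\xi^{d_o})
\]
is independent of coordinates, and that \(1\mapsto\Upsilon\) is a
quasi-isomorphism \(\CC\to\I\).

Let \(0\to\fh\to\E\to T\M\to0\) be a transitive Lie algebroid. It has a
cochain algebra \((\C,D)\) and a chain complex \cite{rin}
\begin{equation}
  \label{K}
  \K^{\,d_e-a}=\Ber\otimes\Sym^a\Pi\E .
\end{equation}
The differential \(\partial\) of \(\K\) is the Chevalley-Eilenberg
boundary, with \(\E\) acting on \(\Ber\) by Lie derivatives. Cochains act
on \(\K\) by contraction, and \([\partial,\alpha]=D\alpha\). The
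projection \(\E\to T\M\) induces a chain map \(\K\to\I\).

To pass from local to global statements we use the sheaf \(\A\) of smooth
forms on an ordinary manifold \(P\). For any complex of sheaves
\({\cal G}\) on \(P\), the complex \(\A\otimes_\CC{\cal G}\) is fine and
quasi-isomorphic to \({\cal G}\). We write \(H^\bullet(P,{\cal G})\) for
the cohomology of its global sections. Since \(P\) has finite dimension,
quasi-isomorphisms preserve these groups, even for unbounded complexes.
Evaluation at a point \(x\) is a quasi-isomorphism of algebras
\(\epsilon:\A_x\to\CC\).

We also need a standard fact of commutative algebra.

\stmt{Lemma 1}{A complex \(N\) of flat modules over a Noetherian ring
\(S\) is acyclic if it is acyclic over the algebraic closure of every
residue field of \(S\).}

Indeed, every finitely generated module has a finite filtration with
quotients \(S/\fp\), \(\fp\) prime. If \(N\) is not acyclic, we can thus
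choose \(\fp\) maximal among the primes with \(H(N/\fp N)\ne0\). For
\(a\notin\fp\), the module \(S/(\fp,a)\) is filtered by quotients by
larger primes, so \(a\) acts invertibly on \(H(N/\fp N)\). This
cohomology then equals its localization at \(\fp\), which is zero by
hypothesis, a contradiction.

\subsection{A secondary class}
\label{ss:sec}

Let \(X\) be a family of super Riemann surfaces with a nonempty set of
punctures removed, and let \(\D\) be its superconformal distribution. The
base will be either the supermoduli space or a field of characteristic
zero. Functions and forms on \(X\) are meromorphic along the punctures,
and we regard them as sheaves on the base. Let \(\E\) be the algebroid of
vector fields on \(X\) that preserve the fibration and \(\D\), and let
\(\fh\) consist of the vertical ones. Over a field, \(\E=\fh\).

Dividing the relative de Rham algebra by the differential ideal generated
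by \(\d z-\theta\,\d\theta\) leaves a two-term algebra
\[
  \R=\big(\R^0\stackrel{\delta}{\longrightarrow}\R^1\big),\qquad
  \R^0=\OO_X,\quad \R^1=\D^*,\quad \delta f=\d f|_\D .
\]
Restriction to \(\D\) identifies closed relative one-forms with \(\R^1\),
and its inverse is a differential operator \cite{bel97}. Hence the
contraction \(\iota_v:\R^1\to\R^0\) with \(v\in\fh\) is defined and obeys
the Cartan relations. Modulo the odd functions on the base, \(\R\) is the
de Rham complex of the underlying affine curves plus an acyclic summand.
By the comparison theorem \cite{del}, \(\R\) therefore computes the
cohomology of the fibers.

Let \(\C_X=C^\bullet(\E,\R)\), with total differential \(D\). There is a
unique homomorphism of differential algebras \(\phi:\Omega_X\to\C_X\)
which is the identity on functions. The ideal
\({\cal J}=C^\bullet(\E,\R^1)\) is preserved by \(D\), and
\({\cal J}^2=0\).

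Since the fibers are affine, \(\D\) has a connection \(\nabla\) on \(X\),
locally over the base. Let \(F\in\Omega^2_X\) be its curvature, and put
\[
  h(v)=L_v-\nabla_v,\qquad \rho=\phi(F)+Dh .
\]
Here \(h\in C^1(\E,\R^0)\). In a local frame of \(\D\) with connection
form \(A\), the cochain \(\phi(A)+h\) equals, modulo \({\cal J}\), the
cochain that describes the action of \(\E\) on the frame. That cochain is
closed modulo \({\cal J}\) because the action is a representation. So
\(\rho\in{\cal J}\) and \(\rho^2=0\). This is Bott's argument
\cite{bott}, and it gives
\begin{equation}
  \label{bott}
  D\,\Xi=-\phi(F^2),\qquad \Xi=h\,\big(\rho+\phi(F)\big).
\end{equation}
Thus \((F^2,\Xi)\) is a cocycle in the mapping cone of \(\phi\). The
construction also works after tensoring with a commutative differential
algebra. Applying it to \(s\nabla+(1-s)\nabla'\), over polynomial forms
in \(s\), shows that the class of \((F^2,\Xi)\) does not depend on
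\(\nabla\).

Now let the base be an algebraically closed field \(k\). Then \(X\) is
split, over a smooth connected affine curve \(Y\). As \(\Omega_X\) has no
cohomology above degree one, our class lies in \(H^3(\fh,\R)\). A
connection pulled back from \(Y\) has \(F=0\) and \(\Xi=h\,\delta h\).

Let \(\iota\) be contraction with the tautological \(\fh\)-valued
cochain. By the Cartan relations, \(e^{-\iota}=1-\iota\) turns \(D\) into
the differential for the {\em trivial\/} action of \(\fh\) on \(\R\). For
a closed one-form \(\alpha\), it turns \(\phi(\alpha)\) into the constant
cochain \(\alpha\). We obtain a chain map
\begin{equation}
  \label{gf}
  \vartheta=(1-\iota)(h\,\delta h):\;C_\bullet(\fh)\to\R[3],
  \qquad C_\bullet(\fh)=\Sym(\fh[1]),
\end{equation}
whose components are polydifferential operators on \(Y\). On even vector
fields, with local coefficient \(c(z)\), we have
\(h=-\frac12(c'+\Gamma c)\) for some function \(\Gamma\). The
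\(\R^0\)-component of \(\vartheta\) is then the Gelfand-Fuks cocycle
\begin{equation}
  \label{wr}
  \pm c\,h\,h'=\pm\tfrac14\,c\,c'c''.
\end{equation}

\subsection{Homology of superconformal vector fields}
\label{ss:hom}

The coalgebra \(C_\bullet(\fh)\) is cocommutative, so \(\vartheta\) has
an exponential, which is again a chain map.

\stmt{Proposition 2}{The map
\(e^\vartheta:C_\bullet(\fh)\to\Sym(\R[3])\) is a quasi-isomorphism. In
particular \(H_\bullet(\fh)=\Sym\big(H^1_{\rm dR}(Y)[2]\oplus k[3]\big)\).}

We prove this first on a formal disc, then on a moving finite set of
discs, and finally average over all positions of the discs. The last step
is suggested by the contractibility of the Ran space \cite{bd}.

\medskip\noindent{\em Step 1: one disc.} We use the weight argument of
Gelfand and Fuks \cite{fuks}. Continuous cochains of the formal
superconformal algebra are polynomials in odd variables \(c^n\),
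\(n\ge-1\), and even variables \(\gamma^r\), \(r\ge-\frac12\), dual to
\(L_n\) and \(G_r\). Only \(L_0\)-weight zero contributes to cohomology.
We have
\[
  Dc^{-1}=a\,(\gamma^{-1/2})^2+b\,c^0c^{-1},\qquad a\ne0 .
\]
Let \(C'\) be the algebra of polynomials not involving \(c^{-1}\). The
ideal \(c^{-1}C'\oplus(\gamma^{-1/2})^2C'\) is preserved by \(D\). It is
acyclic, because the component of \(D\) from the first summand to the
second is bijective. The weight zero part of the quotient has the basis
\[
  1,\quad c^0,\quad \gamma^{-1/2}\gamma^{1/2},\quad
  c^0\gamma^{-1/2}\gamma^{1/2},
\]
and \(Dc^0\) is a nonzero multiple of the third element. So the
cohomology is \(k\) in degrees \(0\) and \(3\), and zero otherwise.

On the disc, the continuous dual of \(\Sym(\R[3])\) has the same
cohomology, generated by evaluation of functions at the origin. By
\eq{wr}, the transpose of \(e^\vartheta\) sends this generator to a
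cocycle that restricts to a volume form on \(sl_2\), and so is
nontrivial. The transpose is therefore a quasi-isomorphism. By the
K\"unneth formula the same holds for a finite disjoint union of discs.

\medskip\noindent{\em Step 2: moving discs.} Let \(N\) be the mapping
cone of \(e^\vartheta\), with homological grading \(q\). It is a sum of
symmetric powers \(\Sym^jE\), where \(E\) is \(\fh[1]\) or \(\R[3]\), and
only \(j\le q\) occurs in \(N_q\). Choose a finite map
\(w:Y\to\mathbb{A}^1\). Then \(E\) is a free \(k[w]\)-module of finite
rank. Fix \(r\ge1\) and put
\[
  S=k[t_1,\dots,t_r],\qquad p(x)=x^r+\sum_{a=1}^r t_ax^{a-1},\qquad
  E_l=(S\otimes E)/p(w)^l .
\]
Each \(E_l\) is a free \(S\)-module of finite rank. Define \(\hat N\) by
replacing \(\Sym^jE\) with \(\varprojlim_l\Sym^j_SE_l\). A
polydifferential operator lowers the order of vanishing along
\(p(w)=0\) by a bounded amount, so the differential of \(N\) extends to
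\(\hat N\). The de Rham differential \(\d_t\) in the variables \(t\)
extends for the same reason, and the two commute.

The continuous \(S\)-dual \(N^\vee\) of \(\hat N\) is a complex of
projective modules. Its fiber at a geometric point of
\(\operatorname{Spec}S\) is the dual cone for the finite set of formal
discs centered at the zeros of \(p(w)\). By Step~1 and Lemma~1,
\(N^\vee\) is acyclic. Since \(S\) has finite global dimension, the
cocycles of \(N^\vee\) are projective, so \(N^\vee\) is contractible.
Hence \(\hat N=\operatorname{Hom}_S(N^\vee,S)\) is acyclic, and so is the
total complex of \(\Omega_S^\bullet\otimes_S\hat N\).

\medskip\noindent{\em Step 3: averaging.} We now compute the cohomology
of \(\d_t\). Let \(Z\subset\mathbb{A}^j\times\mathbb{A}^r\) be defined by
\(p(w_1)=\dots=p(w_j)=0\). For a closed set
\(\Delta\subset\mathbb{A}^j\), let \(\hat O(\Delta)\) be the completion
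of \(k[w_1,\dots,w_j]\) along \(\Delta\). Let \(\hat\Omega(\Delta)\) be
the completion of \(k[w_1,\dots,w_j]\otimes\Omega^\bullet_S\) along
\(Z\cap(\Delta\times\mathbb{A}^r)\). Call a linear subspace a
{\em diagonal\/} if it is defined by equating the \(w_i\) within the
blocks of a partition with at most \(r\) blocks. We claim that
\begin{equation}
  \label{poinc}
  \hat O(\Delta)\to\big(\hat\Omega(\Delta),\d_t\big)
\end{equation}
is a quasi-isomorphism for every union \(\Delta\) of diagonals.

For a single diagonal, let \(w_1,\dots,w_b\) represent the blocks. Shift
the \(t_a\) by polynomials in \(w\) so that
\[
  p(x)=x^{r-b}(x-w_1)\cdots(x-w_b)+\sum_a t_ax^{a-1}.
\]
The ideal along which we complete is generated by the ideal of \(\Delta\)
and by \(p(w_1),\dots,p(w_b)\), which are now homogeneous and linear in
\(t\). The usual Poincar\'e homotopy, contraction with
\(\sum t_a\partial/\partial t_a\) followed by division by the degree,
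preserves every power of this ideal. It extends to the completion and
proves the claim.

For a union we use induction on the number of diagonals. An intersection
of diagonals is a diagonal. By the Artin-Rees lemma, completions along
two closed sets, their union and their intersection form a short exact
Mayer-Vietoris sequence. The five lemma gives the induction step.

A monic polynomial of degree \(r\) has at most \(r\) roots, so \(Z\) lies
over the union \(\Delta_r\) of all diagonals. For \(j\le r\) this union
is all of \(\mathbb{A}^j\). The complex
\((\Omega_S^\bullet\otimes_S\hat N_q,\d_t)\) is a direct summand, cut out
by the symmetric groups, of a finite sum of complexes
\(\hat\Omega(\Delta_r)\). Its cohomology is therefore concentrated in
form degree zero for every \(q\), and equals \(N_q\) for \(q\le r\).

It follows that \(\ker\d_t\subset\hat N\) is quasi-isomorphic to the
total complex of Step~2, and so is acyclic. It coincides with \(N\) in
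degrees \(q\le r\). Thus \(H_q(N)=0\) for \(q<r\). Since \(r\) was
arbitrary, Proposition~2 is proved.

\section{Superstring measure as a twisted form}
\label{sec:str}

\subsection{The universal BRST complex}
\label{ss:univ}

Fix a genus \(g\) and \(n\ge1\) punctures, each Neveu-Schwarz or Ramond,
with \(2g-2+n>0\). Let \(\M\) be the supermoduli space, and
\(\P\to\M\) the bundle of formal superconformal coordinates at the
punctures. As in \cite{bel96}, we consider the holomorphic sector.

Drop from \(\P\) the odd directions and all but the leading Taylor
coefficients of the coordinates. What remains is a complex manifold
\(P\), a finite cover of the moduli space of curves with a nonzero
tangent vector at each puncture. It has the homotopy type of \(\P\), and
cohomology of \(\P\) will mean cohomology of \(P\). We regard all sheaves
as sheaves of vector spaces on \(P\). Functions on \(\P\) are holomorphic
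in the moduli and the leading coefficients, and polynomial in the other
coefficients.

Let \(\fg\) be the sum of the \(n\) centerless super Virasoro algebras,
completed in the positive modes. The modes of nonnegative index form the
Lie algebra \(\fk\) of the structure group of \(\P\to\M\). Schiffer
variations give an action of \(\fg\) on \(\P\) and an exact sequence
\begin{equation}
  \label{unif}
  0\to\fh\to\OO_\P\hat\otimes\fg\to T\P\to0 .
\end{equation}
This is the \v Cech form of the Kodaira-Spencer isomorphism
\cite{ag,unif,wit12}. The middle term is the algebroid of infinitesimal
symmetries of the universal punctured surface over \(\P\). Its quotient
\(\OO_\P\otimes\fg/\fk\) is the pullback of the algebroid \(\E\) of the
universal surface \(X\to\M\).

Let \(\F\) be the ghost Fock space in pictures \(-1\) and \(-\frac12\).
It carries conjugate operators \(B(v)\), \(v\in\fg\), and \(C(\alpha)\),
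\(\alpha\in\fg^*\). Its vacuum \(\ket0\) is annihilated by \(B(\fk)\) and
\(C(\fk^\perp)\), and we assign it ghost number \(d_e\). By a matter
representation we mean one with central charge \(15\) at each puncture,
in which every vector is annihilated by the modes of large index. On its
tensor product with \(\F\) we have the standard relations \cite{fms}
\[
  Q^2=0,\qquad [Q,B(v)]=T(v)=T^{\rm m}(v)+T^{\rm gh}(v),\qquad
  [Q,C(\alpha)]=C(D\alpha).
\]

Superstring forms belong to
\(\I_\P=\Omega_\P\otimes_{\Omega_\M}\I\): they are integral forms along
\(\M\) and ordinary forms along the fibers. The form
\(\omega_\Psi=\langle\Sigma|e^{\langle B,\d\Sigma\rangle}\ket\Psi\) of
\cite{bel96}, with a factor of \(i\) absorbed, obeys the Ward identities
\begin{equation}
  \label{ward}
  \iota_v\,\omega_\Psi=\omega_{B(v)\Psi},\qquad
  \alpha\,\omega_\Psi=\omega_{C(\alpha)\Psi},\qquad
  L_v\,\omega_\Psi=\omega_{T(v)\Psi}.
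\end{equation}
Here \(v\in\fg\), and \(\alpha\) is a one-form on \(\P\), viewed through
(\ref{unif}) as a linear form on \(\OO_\P\hat\otimes\fg\) that vanishes
on \(\fh\). We take these identities as the definition of a
{\em background\/}: a matter representation \(V\) together with a linear
map \(\Psi\mapsto\omega_\Psi\) from \(V\otimes\F\) to global sections of
\(\I_\P\otimes\VV\) satisfying (\ref{ward}). The local system \(\VV\)
allows for the monodromy of chiral correlators.

Let \(\LL=\OO_\P\otimes\Ber\subset\I_\P\). These are the forms
annihilated by \(\iota_v\), \(v\in\fk\), and by all one-forms on \(\M\).
Call an \(\OO_\P\)-linear map \(\OO_\P\otimes\F\to\I_\P\) an
{\em intertwiner\/} if it obeys the first two identities (\ref{ward}). An
intertwiner must send \(\ket0\) into \(\LL\).

Conversely, every section of \(\LL\) comes from exactly one intertwiner.
To see this, split locally
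\(\OO_\P\hat\otimes\fg=\fh\oplus\fm\oplus\OO_\P\hat\otimes\fk\), with
\(\fm\cong T\M\). The module \(\OO_\P\otimes\F\) is freely generated from
\(\ket0\) by \(B(\fh)\), \(B(\fm)\) and \(C((\fh+\fm)^\perp)\). An
intertwiner kills the multiples of \(B(\fh)\). The other two sets of
operators correspond to the contractions and one-forms that freely
generate \(\I_\P\) from \(\LL\).

We thus have a canonical evaluation map
\[
  \omega:\;\B\to\I_\P,\qquad \B=\LL\otimes\F .
\]
For \(v\in\fg\), the operator \(v+T^{\rm gh}(v)\) on
\(\OO_\P\otimes\F\) has the same commutators with \(B\) and \(C\) as
\(L_v\) has with contractions and one-forms. The difference between
composing an intertwiner with the one and with the other is therefore
again an intertwiner. This defines the unique operator \(T^{\rm m}(v)\)
on \(\LL\) for which \(\omega\) obeys the third identity (\ref{ward}). It
is a first order operator with symbol \(v\), and on modes of positive
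index it is the vertical derivative. Its central charge is \(15\), since
\(L_v\) has central charge \(0\) and the ghosts have \(-15\).

So \(\LL\) is a sheaf of matter representations, and \(Q\) acts on
\(\B\). By construction, a background is the same thing as an equivariant
map \(\zeta:V\to\Gamma(\LL\otimes\VV)\), and its forms are obtained by
composing \(\zeta\) with \(\omega\). This is why we call \(\B\) the
{\em universal BRST complex}. From now on we suppress \(\zeta\) and
\(\VV\).

The relation \([Q,C(\alpha)]=C(D\alpha)\) holds on \(\B\) for all
cochains of the algebroid \(\OO_\P\hat\otimes\fg\), including functions.
Hence \(\d\omega-\omega Q\) is \(\OO_\P\)-linear and commutes with
one-forms. By (\ref{ward}) it also commutes with contractions. So it
takes values in \(\LL\) on \(\LL\otimes\ket0\), and is determined by
those values. They have degree \(d_e+1\), whereas \(\LL\) has degree
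\(d_e\), so they vanish. This recovers \eq{old} on \(\B\).

Call a section of \(\B\) {\em basic\/} if it is annihilated by \(B(v)\)
and \(T(v)\) for all \(v\in\fk\).

\stmt{Lemma 3}{The basic sections form the complex \(\K\) of \eq{K}, and
on them \(\omega\) is the projection \(\K\to\I\). The inclusions
\(\K\subset\B\) and \(\I\subset\I_\P\) are quasi-isomorphisms.}

The sections annihilated by \(B(\fk)\) form
\(\LL\otimes\Sym\Pi(\fg/\fk)\), the pullback of
\(\Ber\otimes\Sym\Pi\E\). On them \(T(\fk)\) acts by differentiation
along the fibers. This identifies the basic sections with \(\K\), and
\eq{ward} identifies \(\omega\).

The difference \(Q-\partial\) on \(\K\) commutes with contractions by
\(\C^1\). It vanishes on \(\Sym^0\) for degree reasons. It vanishes on
\(\Sym^1\) because \(\omega\) is injective on \(\Sym^0\) and takes both
differentials to \(\d\). An element of positive symmetric degree
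annihilated by all contractions is zero, so \(Q=\partial\) by induction.

Finally, filter \(\B\) by the number \(j\) of \(B\)-creation operators.
Since \(\fk\) is a subalgebra, \(Q\) does not increase \(j\). The
\(j\)-th graded piece is the Chevalley-Eilenberg complex of \(\fk\) with
coefficients in \(\LL\otimes\Sym^j\Pi(\fg/\fk)\). This is the de Rham
complex along the fibers of \(\P\to\M\), with coefficients in a bundle
pulled back from \(\M\). By the Poincar\'e lemma along the fibers, its
cohomology is \(\Ber\otimes\Sym^j\Pi\E\). The filtration starts at
\(j=0\) and is exhaustive, so \(\K\subset\B\) is a quasi-isomorphism. The
same argument applies to \(\I_\P\).

\subsection{The extended form}
\label{ss:ext}

Let \(\pi:X_P\to P\) be the underlying family of punctured curves, let
\(\HH=R^1\pi_*\CC\), and let \(e\) be the Euler class of the vertical
tangent bundle. The tangent vector at the first puncture defines a
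section \(s\) of \(\pi\) up to homotopy. It splits
\(R\pi_*\CC=\CC\oplus\HH[-1]=W[-3]\), so that
\[
  H^4(X_P,\CC)=H^4(P,\CC)\oplus H^3(P,\HH),
\]
the second summand being the kernel of \(s^*\). Since \(s^*e=0\), the
class \(e^2\) lies in that summand. Let \(m\) be any closed
\(\HH\)-valued three-form on \(P\) that represents it.

The complex \(\Omega_X\) computes \(R\pi_*\CC\) \cite{del}. The splitting
is therefore realized by an \(\A\)-linear quasi-isomorphism
\[
  u:\;\A\otimes W[-3]\to\A\otimes\Omega_X ,
\]
given by the constant \(1\) and by a closed global section of
\(\A\otimes\Omega_X\otimes\HH^*\) of degree one. Multiplying cochains by
\(\phi\circ u\) gives a second map,
\[
  u_\C:\;\A\otimes\C\otimes W[-3]\to\A\otimes\C_X .
\]

This map is also a quasi-isomorphism. On a stalk we may apply
\(\epsilon\), after which \(u\) is given by \(1\) and closed one-forms
\(\alpha_a\) that restrict to a basis of \(\HH\). The map
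\(\OO_\M\otimes\langle1,\alpha_a\rangle\to\R\) has an acyclic, bounded,
locally free cone. The cone splits over a small closed polydisc, so this
map is locally an \(\OO_\M\)-linear homotopy equivalence. It remains one
after applying \({\cal H}om(\Sym^p\Pi\E,\cdot)\). Filtering by the
cochain degree \(p\), which is bounded in each total degree, proves the
assertion.

Next choose local connections \(\nabla_i\) on \(\D\) and a partition of
unity \(\chi_i\) on \(P\). Then \(\sum\chi_i\otimes\nabla_i\) is a global
connection over the algebra \(\A\otimes\Omega_X\). Its curvature \(F\)
represents \(c_1(\D)=e/2\) up to a nonzero constant. Eq.~(\ref{bott})
gives a global cocycle \((F^2,\Xi)\) in the cone of \(\phi\). The maps
\(u\) and \(u_\C\) identify the cohomology of this cone with that of the
cone of \(\A\otimes W\to\A\otimes\C\otimes W\), up to a shift. Hence
there is a global even section \(\Theta\) of \(\A\otimes\C\otimes W\), of
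total degree zero, such that
\begin{equation}
  \label{theta}
  D\Theta=-m,\qquad
  \big(u(m),u_\C(\Theta)\big)\ \text{is cohomologous to}\
  \lambda\,(F^2,\Xi),
\end{equation}
for a constant \(\lambda\ne0\).

Cochains in \(\C\) act on \(\B\) as series in the annihilation modes of
\(C(z,\theta)\). Every term of \(\Theta\) either removes a \(B\)-creation
operator or raises the degree in \(\A\). So \(e^\Theta\) is locally a
finite sum on each state, and we can define the {\em extended superstring
form\/}
\begin{equation}
  \label{hat}
  \hat\omega_\Psi=\omega\big(e^\Theta\,\Psi\big)
  \;\in\;\A\otimes\I_\P\otimes\Sym W .
\end{equation}
Below, \(\d\) and \(Q\) include the differential of \(\A\).

\stmt{Theorem}{The scalar component of \(\hat\omega_\Psi\) is
\(\omega_\Psi\), and \((\d+m)\,\hat\omega_\Psi=\hat\omega_{Q\Psi}\) for
every state \(\Psi\). Both maps
\[
  \A\otimes\B\;\stackrel{\hat\omega}{\longrightarrow}\;
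  \big(\A\otimes\I_\P\otimes\Sym W,\ \d+m\big)
  \;\stackrel{\Upsilon}{\longleftarrow}\;
  \big(\A\otimes\Sym W,\ \d+m\big)
\]
are quasi-isomorphisms of complexes of sheaves. In particular, \eq{iso}
holds, and under it \(\omega\) becomes the projection to the scalar
component.}

The first assertion holds because \(\Theta\) is linear in \(W\). The
identity follows from \eq{old} and from
\([Q,e^\Theta]=(D\Theta)\,e^\Theta=-m\,e^\Theta\).

Near a point \(x\in P\) write \(m=\d\nu\), with \(\nu\) a two-form.
Multiplication by \(e^\nu\) turns \(\d+m\) into \(\d\), and
\(\epsilon\circ e^\nu=\epsilon\). Together with Lemma~3 and the
Poincar\'e lemma, this shows that \(\Upsilon\) is a quasi-isomorphism. It
also shows that \(\epsilon\) is a quasi-isomorphism on the stalks of the
twisted complexes. By Lemma~3 again, it remains to prove that
\begin{equation}
  \label{stalk}
  \omega\circ e^{\Theta_0}:\;\K_x\to\I_x\otimes\Sym W
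\end{equation}
is a quasi-isomorphism, where \(\Theta_0=\epsilon(\Theta)\) is a cocycle
in \(\C_x\otimes W\).

Filter \(\K_x\) by the number \(a\) of factors in \(\Sym\Pi\E\) that do
not belong to \(\fh\), and filter \(\I_x\) by the number of factors in
\(\Sym\Pi T\M\). Both filtrations are increasing, start at \(a=0\) and
are exhaustive. The map (\ref{stalk}) respects them. As \(\fh\) is an
ideal and acts trivially on \(\Ber\), the map on the \(a\)-th graded
piece is the tensor product of the identity of
\(\Ber\otimes\Sym^a\Pi T\M\) with
\begin{equation}
  \label{fib}
  e^{\Theta_0|_\fh}:\;C_\bullet(\fh_x)\to\OO_{\M,x}\otimes\Sym W .
\end{equation}

The cone of (\ref{fib}) is a complex of free \(\OO_{\M,x}\)-modules. The
odd functions generate a nilpotent ideal, so it is enough to prove
acyclicity modulo this ideal. The quotient ring is a Noetherian ring of
convergent power series. By Lemma~1 we may pass to the algebraic closure
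\(k\) of one of its residue fields. The family of compact curves over
this ring is projective, so over \(k\) we obtain an algebraic surface of
the kind treated in section~\ref{ss:hom}.

Apply \(\epsilon\) to \eq{theta}, restrict cochains to \(\fh\) and forms
to the fibers, and pass to \(k\). The connection becomes an ordinary
connection on \(\D\), and the class of \((F^2,\Xi)\) does not depend on
which one. Now apply \(e^{-\iota}\). We find that \(\Theta_0|_\fh\),
followed by the quasi-isomorphism \(k\otimes W\to\R[3]\) given by \(1\)
and the \(\alpha_a\), is cohomologous to \(\lambda\vartheta\).
Cohomologous cocycles have homotopic exponentials, and the factor
\(\lambda\) only rescales each symmetric power. By Proposition~2,
(\ref{fib}) is a quasi-isomorphism over \(k\). This proves the theorem.

\subsection{Consequences}
\label{ss:cons}

\noindent{\em Kernel and image.} The theorem determines the cohomology
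sheaves of the universal complex:
\begin{equation}
  \label{local}
  {\cal H}^{-2j}(\B)\cong{\cal H}^{-2j-3}(\B)\cong\Sym^j\HH,\qquad j\ge0,
\end{equation}
and all others vanish. Globally, the kernel of \(\omega\) consists of the
classes represented by \((\d+m)\)-closed forms without scalar component.
A de Rham class \([\omega^{(0)}]\) lies in the image if and only if there
are \(\Sym^j\HH\)-valued forms \(\omega^{(j)}\) with
\begin{equation}
  \label{tower}
  \d\,\omega^{(j)}+m\,\omega^{(j-1)}=0,\qquad j\ge1 .
\end{equation}

In genus one the vertical tangent bundle of \(X_P\) is trivialized by the
translation invariant vector field. In genus zero it is trivialized by
the translations that fix the first puncture. In both cases the tangent
vector at that puncture fixes the scale. We may then take \(m=0\), so
\(\omega\) is onto and
\[
  H^k(P,\B)\cong\bigoplus_{j\ge0}\Big(H^{k+2j}(P,\Sym^j\HH)\oplus
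  H^{k+2j+3}(P,\Sym^j\HH)\Big).
\]

\medskip\noindent{\em A constraint on all backgrounds.} Let \(Q\Psi=0\)
in any background. The case \(j=1\) of \eq{tower} says that
\(m\,[\omega_\Psi]=0\), or equivalently
\(e^2\cdot\pi^*[\omega_\Psi]=0\) on \(X_P\). The tangent vectors
trivialize the vertical bundle near the punctures, so \(e\) lifts to a
class \(e_c\) with compact support along the fibers. The Morita-Mumford
classes are \(\kappa_j=\pi_!(e_c\,e^j)\), where \(\pi_!\) is integration
over the fiber. Therefore
\begin{equation}
  \label{kappa}
  \kappa_j\,[\omega_\Psi]
  =\pi_!\big(e_c\,e^{j-2}\cdot e^2\,\pi^*[\omega_\Psi]\big)=0,
  \qquad j\ge2 .
\end{equation}

The constraint is not empty. The components of \(P\) are moduli spaces of
spin surfaces with boundary. In degrees small compared with \(g\), their
rational cohomology is the polynomial ring in the \(\kappa_j\)
\cite{spin}, so multiplication by \(\kappa_2\) is injective there. Thus,
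for fixed \(k\) and large \(g\), the map of \cite{bel96} is {\em zero\/}
in degree \(k\) for every background with single-valued correlators.

\medskip\noindent{\em Other pictures and uniqueness.} The picture
changing operators \({\cal X}\) and \({\cal Y}\) commute with \(Q\), have
a regular operator product equal to \(1\) at coincident points, and
satisfy \({\cal X}_l=[Q,\xi_l]\) for \(l\ne0\) \cite{fms,bz}. Their modes
therefore commute with each other, and
\[
  1-{\cal X}_0{\cal Y}_0=\Big[Q,\ \sum_{l<0}\xi_l{\cal Y}_{-l}
  +\sum_{l>0}{\cal Y}_{-l}\,\xi_l\Big].
\]
The sums are finite on each state of any matter representation, including
\(\LL\). So the universal complexes of all pictures are homotopy
equivalent, and eqs.~(\ref{iso}) and (\ref{local}) hold in every picture,
with \({\cal X}_0\) given degree zero.

By \eq{local}, \(\B\) has no cohomology in positive degree, and
\(\omega\) identifies \({\cal H}^0(\B)\) with \(\CC\). In the derived
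category of sheaves on \(P\) we therefore have
\[
  \operatorname{Hom}(\B,\CC)=\operatorname{Hom}({\cal H}^0(\B),\CC)
  =H^0(P,\CC).
\]
Consider any prescription for string forms, in any picture, that is local
and independent of the background, in the sense that it is a degree zero
chain map from \(\B\) to a resolution of \(\CC\). On cohomology it must
agree with \(\omega\), up to one constant on each component of \(P\). For
the supermoduli and picture changing prescriptions, agreement was shown
by an explicit construction in \cite{wy}.

\medskip\noindent{\em A state detected only by \(\hat\omega\).} Take the
sphere with three Neveu-Schwarz punctures, and a background whose vacuum
\({\bf1}\) has a nonzero correlator. The state
\[
  \Psi={\bf1}^{\otimes3}\otimes
  \beta^{(1)}_{-1/2}\beta^{(2)}_{-1/2}\beta^{(3)}_{-1/2}\ket0
\]
consists of three identity operators in picture \(-1\). It is closed and
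basic of degree \(-3\), so \([\omega_\Psi]=0\).

It lies in the chain complex of the subalgebroid of \(\E\) formed by
vector fields without poles, whose vertical part is \(osp(1|2)\). Up to a
shift by three, this is the complex of \(OSp(1|2)\)-invariant integral
forms on the space of triples of points. There \(\Psi\) is a multiple of
\[
  \prod_{i=1}^3\big(\theta_i\,\delta(\d\theta_i)
  +\d z_i\,\delta'(\d\theta_i)\big),
\]
with a nonzero coefficient that is constant because \(\Psi\) is closed.
This product is locally cohomologous to \(\Upsilon\), so \(\Psi\) defines
a nonzero element of \(H_3(osp(1|2))\). The computation of Step~1 applies
to \(osp(1|2)\) and shows that this space is spanned by the fundamental
class of \(sl_2\). By \eq{wr}, \(\vartheta\) does not vanish on that
class. Hence \([\hat\omega_\Psi]\) has a nonzero \(\tau\)-component.

\begin{thebibliography}{99}

\bibitem{bel96} A.~Belopolsky, {\em De Rham cohomology of the
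  supermanifolds and superstring BRST cohomology}, hep-th/9609220.

\bibitem{ag} L.~Alvarez-Gaum\'e, C.~Gomez, P.~Nelson, G.~Sierra and
  C.~Vafa, {\em Fermionic strings in the operator formalism}, Nucl.\
  Phys.\ B311 (1988) 333.

\bibitem{bel97} A.~Belopolsky, {\em New geometrical approach to
  superstrings}, hep-th/9703183; {\em Picture changing operators in
  supergeometry and superstring theory}, hep-th/9706033.

\bibitem{wit12} E.~Witten, {\em Superstring perturbation theory
  revisited}, arXiv:1209.5461; {\em Notes on super Riemann surfaces and
  their moduli}, arXiv:1209.2459.

\bibitem{sw} A.~Sen and E.~Witten, {\em Filling the gaps with PCO's},
  arXiv:1504.00609.

\bibitem{wy} C.~Wang and X.~Yin, {\em On the equivalence between SRS and
  PCO formulations of superstring perturbation theory}, arXiv:2205.01106.

\bibitem{ksst} I.~Kishimoto, S.~Seki, H.~Shimogaki and T.~Takahashi,
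  {\em Vertex operators in superstring theory from integral forms and
  descent equations}, arXiv:2605.30759.

\bibitem{kaw93} N.~Kawazumi, {\em On the complex analytic Gel'fand-Fuks
  cohomology of open Riemann surfaces}, Ann.\ Inst.\ Fourier 43 (1993)
  655.

\bibitem{hk} B.~Hennion and M.~Kapranov, {\em Gelfand-Fuchs cohomology in
  algebraic geometry and factorization algebras}, arXiv:1811.05032.

\bibitem{kn} M.~Kreusch, {\em Extensions of superalgebras of
  Krichever-Novikov type}, arXiv:1204.4338; M.~Schlichenmaier, {\em Lie
  superalgebras of Krichever-Novikov type and their central extensions},
  arXiv:1301.0484.

\bibitem{kaw94} N.~Kawazumi, {\em Moduli space and complex analytic
  Gel'fand Fuks cohomology of Riemann surfaces}, RIMS K\^oky\^uroku 878,
  p.~51.

\bibitem{kaw98} N.~Kawazumi, {\em A generalization of the Morita-Mumford
  classes to extended mapping class groups for surfaces}, Invent.\ Math.\
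  131 (1998) 137.

\bibitem{bott} R.~Bott, {\em On a topological obstruction to
  integrability}, Proc.\ Symp.\ Pure Math.\ 16 (1970) 127.

\bibitem{noja} S.~Noja, {\em On the geometry of forms on supermanifolds},
  arXiv:2111.12841.

\bibitem{rin} G.~Rinehart, {\em Differential forms on general commutative
  algebras}, Trans.\ Amer.\ Math.\ Soc.\ 108 (1963) 195; J.~Huebschmann,
  {\em Lie-Rinehart algebras, Gerstenhaber algebras and
  Batalin-Vilkovisky algebras}, Ann.\ Inst.\ Fourier 48 (1998) 425.

\bibitem{del} P.~Deligne, {\em \'Equations diff\'erentielles \`a points
  singuliers r\'eguliers}, Lecture Notes in Math.\ 163, Springer, 1970.

\bibitem{bd} A.~Beilinson and V.~Drinfeld, {\em Chiral algebras},
  Amer.\ Math.\ Soc., 2004.

\bibitem{fuks} D.~B.~Fuks, {\em Cohomology of infinite-dimensional Lie
  algebras}, Consultants Bureau, 1986.

\bibitem{unif} A.~Beilinson and V.~Schechtman, {\em Determinant bundles
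  and Virasoro algebras}, Commun.\ Math.\ Phys.\ 118 (1988) 651;
  K.~Maxwell, {\em The super Mumford form and Sato Grassmannian},
  arXiv:2002.06625.

\bibitem{fms} D.~Friedan, E.~Martinec and S.~Shenker, {\em Conformal
  invariance, supersymmetry and string theory}, Nucl.\ Phys.\ B271 (1986)
  93; E.~Witten, {\em Interacting field theory of open superstrings},
  Nucl.\ Phys.\ B276 (1986) 291.

\bibitem{spin} S.~Galatius, {\em Mod 2 homology of the stable spin
  mapping class group}, Math.\ Ann.\ 334 (2006) 439; O.~Randal-Williams,
  {\em Homology of the moduli spaces and mapping class groups of framed,
  \(r\)-Spin and Pin surfaces}, arXiv:1001.5366.

\bibitem{bz} N.~Berkovits and B.~Zwiebach, {\em On the picture dependence
  of Ramond-Ramond cohomology}, hep-th/9711087.

\end{thebibliography}

\end{document}
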